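\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Hn}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Dout}{\mathcal{D}_{\mathrm{out}}}
\newcommand{\Hb}{\bar{H}}
\newcommand{\herm}{{\mathsf{H}}}
\newcommand{\tr}{{\mathsf{T}}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\abar}{\bar{\alpha}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Degrees of Freedom of the $K$-User MISO Broadcast Channel with Delayed CSIT and Current CSIT of Unequal Qualities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user MISO broadcast channel with at least $K$ antennas, in which the transmitter knows the past channel states and estimates the current channel of user $k$ with error power $P^{-\alpha_k}$. Let $\abar$ and $\amax$ be the mean and the largest of the exponents, and let $\Hn_K$ be the $K$th harmonic number. For every $K$, we show that the sum degrees of freedom (DoF) equal $K\abar+K(1-\abar)/\Hn_K$ if and only if $K(\amax-\abar)\le(1-\abar)/\Hn_K$, and we determine the part of the DoF region around the optimal point. These results tolerate imperfect delayed feedback. The scheme turns the differences in quality into zero-sum relations among the symbols still to be delivered. We also sharpen the known genie-aided outer bound, and then prove that even the sharpened bound is not the DoF region in general when $K\ge4$. This follows from a new converse, valid for arbitrary codes, that compares four coupled copies of the messages.
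\end{abstract}

\section{Introduction}

A transmitter that learns the channel by feedback holds two kinds of channel state information (CSIT): an accurate record of the past and a noisy prediction of the present. The accuracy of the prediction depends on mobility, so it differs from user to user. We study this situation in the multiple-input single-output (MISO) broadcast channel with $K\ge2$ single-antenna users and $M\ge K$ transmit antennas. At time $t$, user $k$ receives
\begin{equation}
y_{k,t}=\bm h_{k,t}^\herm\bm x_t+z_{k,t},
\end{equation}
where the noises are i.i.d.\ $\mathcal N_{\mathbb C}(0,1)$ and $\E\|\bm x_t\|^2\le P$. The prediction error for user $k$ has power of order $P^{-\alpha_k}$, with $\alpha_k\in[0,1]$.

With delayed CSIT alone, Maddah-Ali and Tse (MAT) \cite{MAT} showed that the sum degrees of freedom (DoF) equal $K/\Hn_K$, where $\Hn_K=\sum_{k\le K}1/k$. For two users with a common quality $\alpha$, Yang, Kobayashi, Gesbert and Yi \cite{YKGY}, and independently Gou and Jafar \cite{GJ}, found the DoF region to be
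\begin{equation}\label{eq:two}
d_1,d_2\le1,\qquad 2d_1+d_2\le2+\alpha,\qquad d_1+2d_2\le2+\alpha .
\end{equation}
The two-user result has since been extended to unequal qualities \cite{CE12,HC}, imperfect delayed CSIT \cite{CE13} and multiple receive antennas \cite{YYGK}. For $K$ users, outer bounds were derived in \cite{KYG} for equal qualities and by Chen, Yang and Elia \cite{CYE} for arbitrary ones. With equal qualities and perfect delayed CSIT, de~Kerret, Gesbert, Zhang and Elia \cite{KGZE} achieved the resulting sum DoF $K\alpha+K(1-\alpha)/\Hn_K$; see also \cite{LRP}. For unequal qualities and more than two users, the closest work is that of Lashgari, Tandon and Avestimehr \cite{LTA}, which covers $\alpha_k\in\{0,1\}$ and is restricted to linear schemes.

Our contributions are the following.
\begin{itemize}
\item For every $K$, we find exactly those quality vectors for which the sum-DoF bound of \cite{CYE} is attained, together with the surrounding part of the DoF region.
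\item We show that delayed CSIT of an explicit finite quality suffices for this. For equal qualities, it suffices for the entire $K$-user region.
\item We sharpen the bound of \cite{CYE} by letting the genie choose which outputs to count at each step. This gives a natural candidate for the DoF region for all $K$ and all qualities. We disprove it for every $K\ge4$. With four users it fails for qualities arbitrarily close to equal.
\end{itemize}
We do not determine the whole region for unequal qualities. The third result shows that doing so requires inequalities of a new type.

Section~\ref{sec:model} states the model and the results. Sections~\ref{sec:converse} and~\ref{sec:ach} contain the converse and the scheme, Section~\ref{sec:disc} treats imperfect delayed CSIT, and Section~\ref{sec:concl} concludes. Technical proofs are in the appendix.

We write $[K]=\{1,\dots,K\}$, $x^+=\max\{x,0\}$, $\log^+x=(\log x)^+$, and $\alpha(B)=\sum_{k\in B}\alpha_k$, and likewise $d(B)$. For $z\in\mathbb C$, the Gaussian integer $\langle z\rangle$ is obtained by rounding the real and imaginary parts toward zero. Logarithms are to base $2$.

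\section{System Model and Main Results}\label{sec:model}

Let $\bm S_t$ be the $K\times M$ state matrix with rows $\bm h_{k,t}^\herm$.

\begin{assumption}[delayed and current CSIT]
At time $t$ the transmitter knows $\bm S^{t-1}$ and the estimates $\hat{\bm S}^t$, where
\[
\bm h_{k,t}=\hat{\bm h}_{k,t}+P^{-\alpha_k/2}\bm e_{k,t}.
\]
Every receiver knows all states and estimates.
\end{assumption}

\begin{assumption}[fading process]\label{as:fading}
The process $(\bm S_t,\hat{\bm S}_t)$ is stationary, ergodic, and independent of the messages and noises. Write $\bm E_t=(\bm e_{k,t})_k$. The following hold uniformly for large $P$.
\begin{enumerate}
\item $\hat{\bm S}_t$ and $\bm E_t$ have bounded second moments.
\item Given $(\bm S^{t-1},\hat{\bm S}^t)$, the matrix $\bm E_t$ has a bounded density.
\item The probability that the matrix with rows $\hat{\bm h}_{k,t}^\herm$, $\alpha_k>0$, has a singular value below $\epsilon$ tends to $0$ with $\epsilon$.
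\end{enumerate}
\end{assumption}

The usual Rayleigh model with independent Gaussian estimates and errors satisfies these conditions. Temporal correlation is allowed, and the errors need not be isotropic.

\begin{definition}[DoF region]
The messages $W=(W_1,\dots,W_K)$ are independent and uniform. A code of length $n$ computes $\bm x_t$ from $(W,\bm S^{t-1},\hat{\bm S}^t)$, and receiver $k$ estimates $W_k$ from $y_k^n$ and $\Omega=(\bm S^n,\hat{\bm S}^n)$. The DoF region $\Dc$ is the closure of the set of $d\ge0$ for which rates $d_k\log P-o(\log P)$ are achievable with vanishing error probability.
\end{definition}

We say that the delayed CSIT has \emph{quality $\beta$} if, after slot $t$, the transmitter obtains only a function $\check{\bm S}_t$ of $(\bm S_t,\hat{\bm S}_t)$ with $\E\|\bm S_t-\check{\bm S}_t\|^2=O(P^{-\beta})$. Unless stated otherwise, the delayed CSIT is perfect. Put
\[
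\abar=\frac1K\sum_k\alpha_k,\qquad \Lambda=\sum_k(\amax-\alpha_k),\qquad \tau=\frac{1-\abar}{\Hn_K}.
\]

\begin{theorem}\label{th:main}
Let $M\ge K\ge2$.
\begin{enumerate}
\item[(a)] A tuple with $d_k\ge\alpha_k+\Lambda$ for all $k$ belongs to $\Dc$ if and only if
\begin{equation}\label{eq:cye}
\sum_{k=1}^K\frac{d_{\pi(k)}-\alpha_{\pi(k)}}{k}\le1-\abar\quad\text{for every permutation }\pi .
\end{equation}
\item[(b)] If $\Lambda\le\tau$, the sum DoF equal
\[
K\abar+\frac{K(1-\abar)}{\Hn_K}.
\]
If $\Lambda>\tau$, they are strictly smaller.
\item[(c)] Both statements remain true with delayed CSIT of any quality $\beta\ge1-\tau/(K-1)$.
\end{enumerate}
\end{theorem}

Inequality \eqref{eq:cye} is the outer bound of \cite{CYE}, rearranged. For $K=2$ and $\alpha_1\ge\alpha_2$, the conditions in (b) and (c) become $2\alpha_1-\alpha_2\le1$ and $\beta\ge(1+\alpha_1+\alpha_2)/3$, as in \cite{CE12,CE13}. For qualities $(\frac13,\frac13,\frac13,0)$, the sum DoF are $61/25=2.44$. Applying \cite{KGZE} to this channel gives $48/25$ with all four users and $23/11\approx2.09$ with the best three.

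\begin{corollary}\label{cor:equal}
If $\alpha_k=\alpha$ for all $k$ and $\beta\ge1-\frac{1-\alpha}{(K-1)\Hn_K}$, then $\Dc$ consists of the $d\ge0$ with
\[
\sum_{k=1}^K\frac{(d_{\pi(k)}-\alpha)^+}{k}\le1-\alpha\quad\text{for every }\pi .
\]
\end{corollary}

For $K=2$ this is the region \eqref{eq:two}. Relative to \cite{KGZE,LRP}, the new point in the corollary is that the delayed CSIT need not be perfect.

The necessity in Theorem~\ref{th:main}(b) comes from a sharper outer bound. For $B\subseteq[K]$, let
\[
\phi_B(x)=\max_{A\subseteq B}\frac{|A|\,x-\alpha(A)}{|A|+1}.
\]

\begin{theorem}\label{th:outer}
We have $\Dc\subseteq\Dout$, where $\Dout$ is the set of $d\ge0$ such that, for every $\pi$ and with $B_k=\{\pi(1),\dots,\pi(k)\}$,
\begin{equation}\label{eq:nested}
d_{\pi(1)}+\phi_{B_1}\Bigl(d_{\pi(2)}+\phi_{B_2}\bigl(d_{\pi(3)}+\cdots+\phi_{B_{K-1}}(d_{\pi(K)})\bigr)\Bigr)\le1 .
\end{equation}
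\end{theorem}

For two users, $\Dout$ is the exact region of \cite{CE12}. For three users with $\alpha_k\in\{0,1\}$, it is the linear DoF region of \cite{LTA}. It is also tight throughout Theorem~\ref{th:main}(a). One may therefore expect that $\Dc=\Dout$ always. This is false.

\begin{theorem}\label{th:four}
If $\alpha_1=\alpha_2=\alpha_3=\alpha$ and $\alpha_4=\alpha+\gamma$ with $\gamma\ge0$, then every $d\in\Dc$ satisfies
\begin{equation}\label{eq:four}
118\Bigl(\frac{d_1+d_2+d_3}{3}-\alpha\Bigr)+120\,d_4\le120+69\gamma .
\end{equation}
For $K=4$, it follows that $\Dc\ne\Dout$ whenever $0<\gamma\le\frac5{14}(1-\alpha)$. For qualities $(0,0,0,\frac5{14})$, the two regions have different sum DoF. For every $K\ge4$ there are qualities with $\Dc\ne\Dout$.
\end{theorem}

\section{Converse}\label{sec:converse}

The proof has three elements.
\begin{itemize}
\item Copies: we resample the messages conditionally on what some users know, as in the copy argument of Zhang and Yeung \cite{ZY}.
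\item Cost of alignment: two distant inputs that give a user the same output reveal that user's channel. This is a causal, entropic form of the aligned-images idea of Davoodi and Jafar \cite{DJ}. It takes the place of the extremal inequality used in \cite{YKGY}.
\item A cycle of four copies: the configuration resembles the trapezoids counted by Katz and Tao \cite{KT}.
\end{itemize}

Fix a reliable code and write $d_k=H(W_k)/(n\log P)$. Define
\[
\bar Y_{k,t}=\langle\bm h_{k,t}^\herm\bm x_t\rangle,\qquad C_k=(W_k,\bar Y_k^n),\qquad C_B=(C_k)_{k\in B}.
\]
These are discrete functions of $(W,\Omega)$. Let $\Hb(\cdot)=H(\cdot\,|\,\Omega)/(n\log P)$ and
\[
F(B)=\Hb(C_B)-d(B)\ge0 .
\]
In this section we omit terms that vanish as $n\to\infty$ and then $P\to\infty$.

A \emph{copy} is a random variable $W^a$ such that $(W^a,\Omega)$ has the law of $(W,\Omega)$. Its inputs and outputs carry the superscript $a$. With $\theta$ an independent uniform time index, the distance between two copies is measured by
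\[
\lambda^{ab}=\frac{\log^+\|\bm x^a_\theta-\bm x^b_\theta\|^2}{\log P}.
\]

\begin{lemma}\label{lem:copy}
Consider finitely many jointly distributed copies $\bm W=(W^a)_a$.
\begin{enumerate}
\item[(i)] If $W^a$ and $W^b$ are conditionally independent given $(U,\Omega)$, then $\Hb(C_k^a\,|\,U)\le\E\lambda^{ab}$ for every $k$.
\item[(ii)] If each user $j\in B$ is assigned two copies $a_j,b_j$ with $C_j^{a_j}=C_j^{b_j}$, then
\[
\frac{H(\bm W)}{n\log P}-\Hb(\bm W)\ge\sum_{j\in B}\E(\lambda^{a_jb_j}-\alpha_j)^+ .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:copy}.
\end{IEEEproof}

\subsection{Two copies: Theorem~\ref{th:outer} and the converse of Theorem~\ref{th:main}}

Let $W^a,W^b$ be conditionally i.i.d.\ given $(C_B,\Omega)$, and write $\lambda_B=\lambda^{ab}$. They share $W_B$, so their normalized joint entropy is at most $2d([K])-d(B)$. Also $\Hb(W^a,W^b)=2d([K])-\Hb(C_B)$. Lemma~\ref{lem:copy} gives, for $k\notin B$,
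\begin{align}
F(B)&\ge\sum_{j\in B}\E(\lambda_B-\alpha_j)^+,\label{eq:cost}\\
d_k+F(B\cup\{k\})-F(B)=\Hb(C_k\,|\,C_B)&\le\E\lambda_B.\label{eq:gain}
\end{align}
For $A\subseteq B$, \eqref{eq:cost} implies $F(B)\ge|A|\,\E\lambda_B-\alpha(A)$. Eliminating $\E\lambda_B$ by \eqref{eq:gain}, we obtain
\begin{equation}\label{eq:step}
F(B)\ge\phi_B\bigl(d_k+F(B\cup\{k\})\bigr).
\end{equation}
The power constraint gives $\E\lambda_\emptyset\le1$, so
\begin{equation}\label{eq:first}
d_k+F(\{k\})\le1 .
\end{equation}
Each $\phi_B$ is nondecreasing. Iterating \eqref{eq:step} therefore proves Theorem~\ref{th:outer}.

Now take $\pi$ to be the identity, and put $F_k=F([k])$ and $u_k=d_k-\alpha_k$. The choice $A=[k]$ in \eqref{eq:step} reads
\begin{equation}\label{eq:full}
\frac{F_k}{k}\ge\frac{d_{k+1}+F_{k+1}}{k+1}-\frac{\alpha([k])}{k(k+1)} .
\end{equation}
Summing over $k<K$ and using \eqref{eq:first} gives \eqref{eq:cye}. The same computation on the subset of users with $d_k>\alpha$ gives the converse of Corollary~\ref{cor:equal}.

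Suppose that $\alpha_j=\amax$ for some $j<K$. In the last step we may then use $A=[K-1]\setminus\{j\}$. This changes the lower bound on $F_{K-1}$ by
\[
\frac{(K-2)d_K-\alpha([K-1])+\alpha_j}{K-1}-\frac{(K-1)d_K-\alpha([K-1])}{K}=\frac{\Lambda-u_K}{K(K-1)} .
\]
Hence
\begin{equation}\label{eq:refined}
\sum_{k=1}^K\frac{u_k}{k}+\frac{(\Lambda-u_K)^+}{K(K-1)^2}\le1-\abar .
\end{equation}
Averaging \eqref{eq:cye} over $\pi$ gives $\sum_ku_k\le K\tau$. Equality forces all $K!$ inequalities to be tight, and so $u_k=\tau$ for all $k$. Ordering the users so that one of quality $\amax$ comes first, we get $\Lambda\le\tau$ from \eqref{eq:refined}. Since $\Dc$ is compact, this proves the converse parts of Theorem~\ref{th:main}. They hold a fortiori with imperfect delayed CSIT.

\subsection{Four copies: Theorem~\ref{th:four}}

All conditional independence below is also conditional on $\Omega$, and we abbreviate $\{1,4\}$ to $14$. Let $W^a,W^b$ be conditionally i.i.d.\ given $C_{14}$, and put
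\[
U=(C_{34}^a,C_2^b).
\]
Let $(W^{a'},W^{b'})$ be a conditionally independent copy of $(W^a,W^b)$ given $U$. All four copies have the same $C_4$, and
\[
C_1^a=C_1^b,\qquad C_2^b=C_2^{b'},\qquad C_1^{b'}=C_1^{a'},\qquad C_3^{a'}=C_3^a .
\]

\subsubsection*{Lower bound on $\Hb(U)$}
For the quadruple $\bm W$, counting the distinct messages and using conditional independence gives
\begin{align*}
H(\bm W)/(n\log P)&\le2d_1+3d_2+3d_3+d_4+4\textstyle\sum_{k>4}d_k,\\
\Hb(\bm W)&=4d([K])-2\Hb(C_{14})-\Hb(U).
\end{align*}
Assign the pairs $ab$, $bb'$, $aa'$ to users $1$, $2$, $3$. By Lemma~\ref{lem:copy}(ii), the difference of the two left-hand sides is at least
\[
\E\lambda_{14}+\E\lambda^{bb'}+\E\lambda^{aa'}-3\alpha .
\]
By Lemma~\ref{lem:copy}(i), each of $\E\lambda^{bb'}$ and $\E\lambda^{aa'}$ is at least
\[
\Hb(C_1^a\,|\,U)=\Hb(C_{14})+\Hb(C_2\,|\,C_{14})+\Hb(C_3\,|\,C_{14})-\Hb(U).
\]
The equality holds because $C_3^a$ and $C_2^b$ are independent given $C_{14}$. Combining these relations yields
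\begin{equation}\label{eq:Ulow}
3\Hb(U)\ge2d_1+d_2+d_3+3d_4+\E\lambda_{14}+2\Hb(C_2\,|\,C_{14})+2\Hb(C_3\,|\,C_{14})-3\alpha .
\end{equation}

\subsubsection*{Upper bound on $\Hb(U)$}
Resample $W^a$ given $C_{34}^a$, conditionally independently of $(W^a,W^b)$, to obtain $W^c$. Lemma~\ref{lem:copy}(i) and the triangle inequality give
\[
\Hb(C_2^b\,|\,C_{34}^a)\le\E\lambda^{bc}\le\E\max\{\lambda^{ab},\lambda^{ac}\}.
\]
Therefore
\begin{equation}\label{eq:Uup}
\Hb(U)\le\Hb(C_{34})+\alpha_4+\E(\lambda_{14}-\alpha_4)^++\E(\lambda_{34}-\alpha_4)^+ .
\end{equation}

\subsubsection*{Proof of \eqref{eq:four}}
We average over the permutations of users $1,2,3$. For distinct $i,j\le3$, let $u$, $f_1$, $f_2$, $g$ be the averages of
\[
d_i-\alpha,\qquad F(i4),\qquad F(ij4),\qquad \E\lambda_{i4}-\alpha,
\]
and put $x=u+f_2-f_1$. By \eqref{eq:gain}, the average of $\Hb(C_j\,|\,C_{i4})$ is $x+\alpha$, and $g\ge x$. By \eqref{eq:cost}, the average of $\E(\lambda_{i4}-\alpha_4)^+$ is at most $f_1-g$. Thus \eqref{eq:Ulow} and \eqref{eq:Uup} give
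\[
3d_4+6\alpha+4u+g+4x\le3\,(d_4+2\alpha+u+\gamma+3f_1-2g),
\]
and so $9f_1+3\gamma\ge u+7g+4x\ge u+11x$.

Taking $A=\{i,j\}$ in \eqref{eq:step} gives $f_2\ge2u/3$, whence
\[
60f_1\ge58u-9\gamma .
\]
Finally, \eqref{eq:first} and \eqref{eq:step} with $A=B=\{4\}$ give $2(1-d_4)\ge u+f_1-\gamma$. Eliminating $f_1$ proves \eqref{eq:four}.

\subsubsection*{Comparison with $\Dout$}
Let $K=4$ and $0<\gamma\le\frac5{14}(1-\alpha)$, and consider
\[
d_1=d_2=d_3=\alpha+\tfrac65\gamma,\qquad d_4=1-\tfrac35\gamma .
\]
The left side of \eqref{eq:four} is $120+69.6\gamma$, so $d\notin\Dc$.

To check \eqref{eq:nested}, subtract $\alpha$ from every rate, from every quality and from the right-hand side. This leaves the inequality unchanged. In units of $\gamma/5$, the qualities become $(0,0,0,5)$, the right side becomes some $\nu\ge14$, and the rates become $(6,6,6,\nu-3)$. For $\nu=14$ we find:
\begin{center}
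\begin{tabular}{c|c|c}
position of user $4$ & values of $\phi_{B_3},\phi_{B_2},\phi_{B_1}$ & left side of \eqref{eq:nested}\\\hline
1 & $4,\ 5,\ 3$ & $14$\\
2 & $4,\ 5,\ 8$ & $14$\\
3 & $4,\ 10,\ 8$ & $14$\\
4 & $33/4,\ 19/2,\ 31/4$ & $55/4$
\end{tabular}
\end{center}
The left side is $1$-Lipschitz in $d_4$. Hence $d\in\Dout$ for all $\nu\ge14$.

For qualities $(0,0,0,\frac5{14})$, this point has sum $29/14$. Placing user $4$ third in \eqref{eq:nested} and taking $A=B\setminus\{4\}$ at every step gives, after averaging, $31u+6d_4\le18$. Add $242$ times this inequality to $13$ times \eqref{eq:four}. The result is that every $d\in\Dc$ has
\[
3u+d_4\le\tfrac1{14}\bigl(29-\tfrac{13}{1004}\bigr).
\]

For $K>4$, add users of quality $1$ and rate $0$. The number $x-\phi_B(x)$ is the smallest average of $x$ with some of the $\alpha_j$, $j\in B$. It is at most $1$ at every step of the computation above, so a user of quality $1$ cannot lower it. The added steps do not increase the argument, since $\phi_B(x)\le x$. The extended point therefore lies in $\Dout$, and it still violates \eqref{eq:four}. This completes the proof of Theorem~\ref{th:four}.

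\section{Achievability}\label{sec:ach}

It suffices to achieve the tuples in Theorem~\ref{th:main}(a). Part (b) follows by taking $d_k=\alpha_k+\tau$, and Corollary~\ref{cor:equal} by raising every $d_k<\alpha$ to $\alpha$. The scheme has three parts.
\begin{itemize}
\item The power range is cut into layers. Those below level $\alpha_k$ give user $k$ a private link.
\item In a layer below level $\amax$, each user without such a link receives a sum of symbols of all users. What then remains to be delivered is a tuple of $K$ symbols with sum zero.
\item The layers above level $\amax$ deliver such a tuple at cost $\Hn_{K-1}$, compared with $\Hn_K$ for independent symbols.
\end{itemize}

\subsection{A layered channel}

Fix integers $N$ and $\ell$. Let $Q$ be the largest prime not exceeding $(P/\log P)^{1/(2N)}$, and let $a_k=\lfloor N\alpha_k\rfloor$. A \emph{word} is a sequence of $\ell$ Gaussian integers modulo $Q$. It carries $(\ell/N)\log P-o(\log P)$ bits.

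Every parameter of the scheme except $Q$, including its length, is fixed before $P\to\infty$. ``Bounded'' means bounded independently of $P$ and of the data. We use the following terms.
\begin{itemize}
\item $A$ \emph{pins} $B$ if the states and the value of $A$ leave boundedly many possible values of $B$. This relation is transitive.
\item $A\simeq B$ means that the states alone pin $A-B$.
\item A map $\psi$, which may depend on the states, is \emph{almost additive} if $\psi(A+B)\simeq\psi(A)+\psi(B)$.
\end{itemize}

\begin{lemma}[layered channel]\label{lem:layer}
Fix $\epsilon>0$ and finitely many pairs $(\bm G,D)$, where $D\subseteq[K]$ and $\bm G$ is an integer $K\times|D|$ matrix whose rows in $D$ form a nonsingular matrix. For large $P$, one can declare each channel use \emph{good} on an event of probability at least $1-\epsilon$, determined by its states and noises, so that the following holds.

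A \emph{frame} of $\ell+K$ good channel uses turns input words $\bm w_m=(w_{k,m})_{k\in[K]}$ into output words $\bm o_m=(o_{k,m})_{k\in[K]}$, for layers $m=1,\dots,N$, with these properties.
\begin{enumerate}
\item[(i)] The transmitter knows $o_{k,m}$ after the frame, and the signal of receiver $k$ pins it. If $m\le a_k$, then $o_{k,m}=w_{k,m}$.
\item[(ii)] We have $\bm o_m\simeq\Psi_m(\bm w_m,\dots,\bm w_N)$ for an almost additive map $\Psi_m$ determined by the states of the frame. For $m\le a_k$, its $k$th component is $w_{k,m}$.
\item[(iii)] For a vector $\bm p$ of $|D|$ words, the words $\bm w_{m+1},\dots,\bm w_N$ together with the components in $D$ of $\Psi_m(\bm G\bm p,\bm w_{m+1},\dots,\bm w_N)$ pin $\bm p$.
\end{enumerate}
Alternatively, $\ell$ good channel uses can multicast $N$ words so that every receiver pins them.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:layer}.
\end{IEEEproof}

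For the rest of this section we assume that all channel uses are good, and we show that each receiver pins its message words. Appendix~\ref{app:outer} turns this into reliable decoding at an arbitrarily small loss in DoF.

\begin{definition}[splittings]
A \emph{$B$-splitting} of a word $w$ is a decomposition $w=\sum_{k\in B}w^{B,k}$ known to the transmitter. A \emph{$B$-tuple} is a $B$-splitting of the zero word. A \emph{$(T,q)$-word} is a word with a $B$-splitting for every $q$-subset $B$ of $T$. Such an object is \emph{delivered} when each of its pieces $w^{B,k}$ is pinned by receiver $k$.
\end{definition}

Splittings pass through the channel. Suppose that all inputs in layers $m,\dots,N$ have $B$-splittings. Apply $\Psi_m$ to the pieces of each user, and let one user absorb the discrepancy from $\bm o_m$. By Lemma~\ref{lem:layer}(ii), this gives a $B$-splitting of $\bm o_m$ with
\begin{equation}\label{eq:pieces}
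\bm o_m^{B,k}\simeq\Psi_m(\bm w_m^{B,k},\dots,\bm w_N^{B,k}),\qquad k\in B .
\end{equation}
If $l\in B$, subtracting $o_{l,m}$ from the piece $o_{l,m}^{B,l}$ turns the splitting of $o_{l,m}$ into a $B$-tuple. We call it the \emph{residual tuple} of $o_{l,m}$. Receiver $l$ pins $o_{l,m}$, so delivering the residual tuple delivers the splitting.

\subsection{Delivering zero-sum tuples}

Let $a_{\max}=\max_ka_k$. A \emph{cell} is one layer $m>a_{\max}$ of one frame. Fix a set $R$ of $r$ users. We use three operations. In each of them, delivery of what is produced implies delivery of what is consumed.

\subsubsection{Merging}
This turns $q$ tuples on a set $T$ of size $q+1$ into one $(T,q)$-word. Label the users of $T$ as $0,\dots,q$. Call the tuples $p^{(1)},\dots,p^{(q)}$, and let $p^{(0)}=0$. Define
\[
w=\sum_{k\in T}p_k^{(k)},\qquad w^{T\setminus\{j\},k}=p_k^{(k)}-p_k^{(j)} .
\]
These are splittings because $\sum_kp_k^{(j)}=0$. Since $p^{(0)}=0$, the pieces of user $k$ determine all the $p_k^{(j)}$.

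\subsubsection{Transmission}
Let $T\subseteq R$. A cell of \emph{type} $(R,T,q)$ consumes $q+r-|T|$ words, each a $(T,q)$-word. Of these, $q$ are encoded onto the inputs in $T$ by a $|T|\times q$ Vandermonde matrix with nodes $1,\dots,|T|$. The others are placed on the inputs in $R\setminus T$. The inputs outside $R$ are zero.

All cells of a frame have the same type, so \eqref{eq:pieces} applies to every $q$-subset $B$ of $T$. The cell produces:
\begin{itemize}
\item for each such $B$, the $q$ residual $B$-tuples of $o_{l,m}$, $l\in B$;
\item for each $l\in R\setminus T$, the overheard word $o_{l,m}$. It becomes a $(T\cup\{l\},q)$-word if, for $B\ni l$, we give the whole word to user $l$ and zero to the others.
\end{itemize}
Once these are delivered, user $k\in B$ pins the components of $\bm o_m^{B,k}$ in $D=B\cup(R\setminus T)$. The rows in $D$ of the encoding matrix form a nonsingular matrix. Working down from layer $N$, the user therefore pins its pieces of the consumed words, by \eqref{eq:pieces} and Lemma~\ref{lem:layer}(iii).

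\subsubsection{Combining}
Let $T'\subseteq R$. For each $l\in T'$, take one word overheard by $l$ in a cell of type $(R,T'\setminus\{l\},q)$. Replace these $|T'|$ words, and their splittings, by $|T'|-q$ Vandermonde combinations. For $k\in B\subseteq T'$ with $|B|=q$, user $k$ already pins its $B$-pieces of the $q$ words overheard within $B$. It solves for the other $|T'|-q$, because the relevant minor is invertible modulo the prime $Q>K$.

For $q=1$, transmission and combining are the phases of the MAT scheme \cite{MAT}. Merging lets us pass from tuples of size $q+1$ to tuples of size $q$. A tuple of size one is zero and needs no delivery.

\begin{lemma}[cost of a tuple]\label{lem:count}
Let $r\ge2$. The three operations can be run at rates such that their net effect is to consume $R$-tuples, using $\Hn_{r-1}$ cells per tuple. Of these cells, $1/(r-1)$ per tuple have type $(R,R,1)$.
\end{lemma}
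\begin{IEEEproof}
For $q,j\ge1$ with $q+j\le r$, use
\[
c_{q,j}=\frac{r\,(q-1)!\,(r-q-1)!\,j!\,(r-j-1)!}{(r-1)!\,(q+j)!\,(r-q-j)!}
\]
cells per $R$-tuple, spread evenly over the types $(R,T,q)$ with $|T|=q+j$. Each such cell consumes $r-j$ words and produces $r-q-j$ overheard words. For $q+j<r$ we have
\[
(r-j-1)\,c_{q,j+1}=(r-q-j)\,\frac{j+1}{q+j+1}\,c_{q,j}.
\]
So combining supplies exactly the words needed at $(q,j+1)$.

The cells with $j=1$ consume $(r-1)c_{q,1}=r/(q(q+1))$ words. By merging, these come from $r/(q+1)$ tuples of size $q+1$. For $q=r-1$ this is the one given $R$-tuple.

To count the tuples produced, put $x_j=(r-j)\binom{q+j}{q}c_{q,j}$ and $x_{r-q+1}=0$. The displayed recursion gives $x_j-x_{j+1}=q\binom{q+j}{q}c_{q,j}$, which is the number of tuples produced at $(q,j)$. The total number of tuples of size $q$ is thus $x_1=r/q$. For $q\ge2$, this is what the cells with parameter $q-1$ require. All flows therefore balance.

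Finally, let
\[
y_q=\binom{r-q}{j}\Big/\left[\binom{r-1}{j}\binom{q+j-1}{j}\right].
\]
The identity $(r-q)(q+j)-q(r-q-j)=rj$ gives $j\,c_{q,j}=y_q-y_{q+1}$. Since $y_1=1$ and $y_{r-j+1}=0$, we get $\sum_qc_{q,j}=1/j$. Summing over $j\le r-1$ gives $\Hn_{r-1}$, and $c_{1,r-1}=1/(r-1)$.
\end{IEEEproof}

Independent messages fit into the same scheme. The sum of one message word for each user in $R$ is an $(R,r)$-word. A cell of type $(R,R,r)$ turns $r$ such words into $r$ tuples on $R$. One message word for each user in $R$ therefore costs
\begin{equation}\label{eq:private}
1/r+\Hn_{r-1}=\Hn_r
\end{equation}
cells. With $\Hn_0=0$, this includes $r=1$.

\subsection{Proposed scheme}

Order the users so that $u_k=d_k-\alpha_k$ is nonincreasing, and put $u_{K+1}=\Lambda\le u_K$. By \eqref{eq:cye},
\[
L:=\sum_{k=1}^K\frac{u_k}{k}\le1-\abar .
\]
We count words, tuples and cells per frame in units of $N$, and ignore rounding for now.

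\subsubsection*{Lower layers}
Let $m\le a_{\max}$. If $m\le a_l$, the input $w_{l,m}$ is a new message word of user $l$. If $m>a_l$, it is a sum of $K$ new message words, one for each user. These inputs have $[K]$-splittings by ownership. For the cells of the frame, choose one $q$-subset $B$ of $T$ and extend its splittings to $[K]$ by zeros. Then \eqref{eq:pieces} gives a residual $[K]$-tuple for each pair $(l,m)$ with $a_l<m\le a_{\max}$.

Suppose that these tuples and the inputs of the cells are delivered. User $k$ then pins all components of $\bm o_m^{[K],k}$. Indeed, for $m\le a_l$ the $l$th component is zero or its own private word. Applying Lemma~\ref{lem:layer}(iii) with $\bm G=\bm I$, from layer $a_{\max}$ downward, it pins all its message words in the lower layers.

The lower layers thus carry $\alpha_k+\Lambda$ words for user $k$, and they produce $\Lambda$ tuples on $[K]$.

\subsubsection*{Upper layers}
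The cells deliver these tuples. For each $r\in[K]$, they also carry $u_r-u_{r+1}$ further message words for every user in $[r]$. User $k$ then receives $\alpha_k+\Lambda+(u_k-\Lambda)=d_k$ words in all. By Lemma~\ref{lem:count} and \eqref{eq:private}, the number of cells needed is
\begin{equation}\label{eq:budget}
\Lambda\Hn_{K-1}+\sum_{r=1}^K(u_r-u_{r+1})\Hn_r=L-\frac\Lambda K\le1-\abar-(\amax-\abar)=1-\amax .
\end{equation}
The right side is the number of cells available.

\subsubsection*{Scheduling and decoding}
Round the numbers of message words per frame down to integers. Together with the rounding in $a_k$, this disturbs \eqref{eq:budget} by a number of cells per frame that depends only on $K$. Any excess tuples and message words are multicast piece by piece, at a relative cost of $O(1/N)$.

Group the frames into identical \emph{stages}. Choose the size of a stage so that all operation counts are integers and each frame needs only one type of cell. Unused cells have zero inputs. The objects produced in one stage are merged or combined, and are then consumed in the next. This respects causality, by Lemma~\ref{lem:layer}(i) and (ii). In the first stage the missing inputs are zero. The objects produced by the last stage are multicast piece by piece, at a cost that does not depend on the number of stages.

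Decoding runs backward. If the objects produced by a stage are delivered, then so are the inputs of its cells, and hence also the inputs of its lower layers. In particular, the objects produced by the previous stage are delivered. Every receiver thus pins all its message words.

Taking $N$, $\ell$ and the number of stages large brings the DoF arbitrarily close to $d$. This proves Theorem~\ref{th:main}(a) and (b).

\section{Discussions}\label{sec:disc}

\subsection{Imperfect delayed CSIT}

We now prove Theorem~\ref{th:main}(c), for which we may assume $\beta\le1$. The pieces of an $(R,1)$-word all equal the word itself. A cell of type $(R,R,1)$ can therefore be replaced by the multicast of one word.

Lemma~\ref{lem:count} provides $1/(r-1)\ge1/(K-1)$ such cells per $R$-tuple. For $r=1$, every cell has this type. Their total is at least
\[
\frac{u_1}{K-1}\ge\frac{L}{(K-1)\Hn_K}.
\]
By \eqref{eq:budget}, the lower layers and the other cells occupy at most
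\[
\amax+L-\frac\Lambda K-\frac{L}{(K-1)\Hn_K}
=\abar+L\Bigl(1-\frac1{(K-1)\Hn_K}\Bigr)\le1-\frac{\tau}{K-1}\le\beta .
\]
In particular, $\beta\ge\amax$. Also $\beta\ge1/3$.

Run the construction of Appendix~\ref{app:layer} with the same $Q$, with only $N'=\lfloor N\beta\rfloor$ layers, and with $\check{\bm S}_t$ in place of $\bm S_t$. Add the condition $\|\bm S_t-\check{\bm S}_t\|\le\kappa P^{-\beta/2}$ to the definition of a good channel use. The replacement changes the vectors $\bm g_{k,t}$ of that appendix by terms that vanish in probability, so good channel uses remain as likely as required. The input has norm $O(Q^{N'})$, so the feedback error adds only bounded noise.

On top of this input, send $Q^{N'}\xi_t\bm V_t\bm 1$, where $\xi_t$ is a Gaussian integer with $N-N'$ digits in base $Q$. Every receiver pins $\xi_t$ and subtracts its contribution using the true channel. This multicasts $N-N'$ words per frame. Assign cells of type $(R,R,1)$ to these words until either runs out. By the last display and \eqref{eq:budget}, the rest of the scheme fits in the $N'$ layers, up to rounding. This proves (c).

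\subsection{Widely spread qualities}

Suppose that $\Lambda>\tau$, which is equivalent to $\Lambda\Hn_{K-1}>1-\amax$. The lower layers can then produce more tuples than the cells can deliver. In a suitable fraction of the frames, set the inputs $w_{l,m}$ with $a_l<m\le a_{\max}$ to zero and discard their residual tuples. This achieves
\[
d_k=\alpha_k+\frac{1-\amax}{\Hn_{K-1}},\qquad k\in[K].
\]
We do not claim that this is optimal. By Theorem~\ref{th:four}, the bound $\Dout$ does not always give the sum DoF in this range either.

\section{Conclusions}\label{sec:concl}

For any number of users, unequal current CSIT yields the same sum DoF as equal CSIT of the same mean quality exactly when $\Lambda\le\tau$. Delayed feedback of quality $1-\tau/(K-1)$ is then sufficient. With four or more users, the sharpened genie-aided bound is not the DoF region in general, even when nonlinear codes are allowed. The full region for unequal qualities remains open, as does the smallest sufficient quality of delayed feedback for $K\ge3$.

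\appendices

\section{Proof of Lemma~\ref{lem:copy}}\label{app:copy}

(i) Since $\E|y_{k,t}-\bar Y_{k,t}|^2\le3$, we have
\[
I(W;y_k^n\,|\,\bar Y_k^n,\Omega)\le h(y_k^n-\bar Y_k^n)-h(z_k^n)\le n\log3 .
\]
With Fano's inequality, this makes $\Hb(W_k\,|\,\bar Y_k^n)$ negligible. It remains to bound the conditional entropy of the rounded outputs.

Put $\bm\Delta_t=\bm x_t^a-\bm x_t^b$ and $\zeta_t=\bar Y_{k,t}^a-\bar Y_{k,t}^b$. By conditional independence,
\[
H\bigl((\bar Y_{k,t}^a)_t\,|\,U,\Omega\bigr)=H\bigl((\bar Y_{k,t}^a)_t\,|\,U,W^b,\Omega\bigr)\le\sum_tH(\zeta_t).
\]
Compare the law of $\zeta_t$ with the distribution on the Gaussian integers proportional to $\max\{1,|\zeta|^2\}^{-1-\delta}$. Its normalizing constant is $O(1/\delta)$, so
\[
H(\zeta_t)\le(1+\delta)\,\E\log^+|\zeta_t|^2+\log(1/\delta)+O(1).
\]
From $|\zeta_t|\le\|\bm h_{k,t}\|\|\bm\Delta_t\|+3$ we get
\[
\E\log^+|\zeta_t|^2\le\E\log^+\|\bm\Delta_t\|^2+O(1)\le\log P+O(1).
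\]
The choice $\delta=1/\log P$ proves (i).

(ii) The left side equals $I(\bm W;\Omega)/(n\log P)$. Write $\Omega_t=(\bm S^{t-1},\hat{\bm S}^t)$. The chain rule gives
\[
I(\bm W;\Omega)\ge\sum_t\Bigl(h(\bm E_t\,|\,\Omega_t)-\sum_{j=1}^Kh(\bm e_{j,t}\,|\,\bm W,\Omega_t)\Bigr).
\]
The first entropy is at least $-O(1)$ by the density bound. The entropies with $j\notin B$ are at most $O(1)$ by the moment bound.

Let $j\in B$. The difference $\bm\Delta=\bm x_t^{a_j}-\bm x_t^{b_j}$ is a function of $(\bm W,\Omega_t)$. The rounded outputs agree, so $|\bm\Delta^\herm\bm h_{j,t}|\le3$. When $P^{-\alpha_j}\|\bm\Delta\|^2>1$, replace the coordinate of $\bm e_{j,t}$ along $\bm\Delta$ by $\bm\Delta^\herm\bm h_{j,t}$. Otherwise leave $\bm e_{j,t}$ unchanged.

Given $(\bm W,\Omega_t)$, this map is affine, with real Jacobian $\max\{1,P^{-\alpha_j}\|\bm\Delta\|^2\}$. Its image has a bounded second moment, and hence differential entropy at most $O(1)$. Therefore
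\[
h(\bm e_{j,t}\,|\,\bm W,\Omega_t)\le O(1)-\E\log^+\bigl(P^{-\alpha_j}\|\bm\Delta\|^2\bigr).
\]
Summing over $j$ and $t$ proves (ii).

\section{Proof of Lemma~\ref{lem:layer}}\label{app:layer}

The construction resends the unpredictable part of each received signal in the next slot, on the top $a_k$ levels of that receiver. The auxiliary symbols of \cite{KGZE} use these levels for a similar purpose.

\subsubsection*{Good channel uses}
Form a $K\times M$ matrix whose $k$th row is $\hat{\bm h}_{k,t}^\herm$ if $\alpha_k>0$. Choose its other rows orthonormal and orthogonal to these. Let $\bm V_t$ be its pseudo-inverse. With $\bm i_k$ the $k$th unit vector, put
\[
\bm g_{k,t}^\tr=Q^{a_k}\bigl(\bm h_{k,t}^\herm\bm V_t-\bm i_k^\tr\bigr).
\]
Let $\bm\Pi_m$ be the coordinate projection onto $\{l:a_l=0\text{ or }a_l\ge m\}$. Let $\bm\Gamma_{m,t}$ be the $K\times K$ matrix whose $k$th row is $\bm i_k^\tr$ if $m\le a_k$, and $\bm i_k^\tr+\bm g_{k,t}^\tr\bm\Pi_m$ otherwise.

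Call time $t$ good if, for all $k$, all $m$ and all the given pairs $(\bm G,D)$,
\[
\|\bm V_t\|,\ \|\bm g_{k,t}\|,\ |z_{k,t}|\le\kappa,\qquad
|\bm h_{k,t}^\herm\bm V_t\bm 1|,\ |\det(\bm\Gamma_{m,t}\bm G)_D|\ge1/\kappa .
\]
Here the subscript $D$ selects rows, and $\bm 1$ is the all-one vector.

The upper bounds hold with high probability for large $\kappa$, by Assumption~\ref{as:fading}. If $\alpha_k>0$, then $Q^{a_k}P^{-\alpha_k/2}\to0$, so $\bm g_{k,t}\to0$ in probability. Up to a vanishing error, each quantity in the lower bounds is then the modulus of a fixed polynomial in the vectors $\bm g_{k,t}$ with $\alpha_k=0$. The polynomial is nonzero, since its value at the origin is $1$ or $\det\bm G_D$.

Given the estimates, these vectors are the image of $\bm E_t$ under a surjective affine map, which is well conditioned with high probability. Since $\bm E_t$ has a bounded density and a bounded second moment, the polynomial is small only with small probability, uniformly in $P$. A large $\kappa$ thus makes time $t$ good with probability at least $1-\epsilon$.

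A Gaussian integer of modulus $O(Q^N)$, sent along $\bm V_t\bm 1$ at a good time, is pinned by every receiver. This gives the multicast claim.

\subsubsection*{Construction}
Represent the $t$th symbol $w_{k,m,t}$ of an input word with real and imaginary parts in $\{0,\dots,Q-1\}$. Define
\[
s_{k,t}=\sum_{m\le a_k}w_{k,m,t}Q^{m-1},\qquad f_{k,t}=\sum_{m>a_k}w_{k,m,t}Q^{m-1-a_k}.
\]
Start from $\eta_{k,0}=0$. For $t=1,\dots,\ell$, transmit $\bm x_t=\bm V_t\bm v_t$, where
\begin{equation}\label{eq:rec}
v_{k,t}=Q^{a_k}\eta_{k,t-1}+s_{k,t}+f_{k,t},\qquad
\eta_{k,t}=f_{k,t}+\bigl\langle Q^{-a_k}\bm g_{k,t}^\tr\bm v_t\bigr\rangle .
\end{equation}
The transmitter can compute $\eta_{k,t}$ at time $t+1$. The last $K$ channel uses of the frame multicast $\eta_{1,\ell},\dots,\eta_{K,\ell}$. For $m\le a_k$ set $o_{k,m}=w_{k,m}$, and for $m>a_k$ set
\[
o_{k,m,t}=\bigl\langle Q^{a_k-m+1}\eta_{k,t}\bigr\rangle\bmod Q .
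\]

Suppose that the inputs vanish in all layers $\ge m$. Since $|\langle z\rangle|\le|z|$, induction on $t\le\ell$ in \eqref{eq:rec} gives
\begin{equation}\label{eq:size}
\|\bm v_t\|=O(Q^{m-1}),\qquad Q^{a_k}|\eta_{k,t}|=O(Q^{m-1}).
\end{equation}
With $m=N+1$, this shows that $\|\bm x_t\|^2=O(P/\log P)$. The power constraint therefore holds for large $P$.

\subsubsection*{Property (i)}
Receiver $k$ observes
\[
y_{k,t}=Q^{a_k}\eta_{k,t-1}+s_{k,t}+\eta_{k,t}+O(1).
\]
So $y_{k,t}$ and $\eta_{k,t}$ pin the Gaussian integer $Q^{a_k}\eta_{k,t-1}+s_{k,t}$. This integer determines both $\eta_{k,t-1}$ and $s_{k,t}$. Induction backward from $t=\ell$ proves (i).

\subsubsection*{Property (ii)}
Choosing representatives modulo $Q$, multiplying by a constant, rounding, and reducing modulo $Q$ are almost additive. So are sums and compositions of almost additive maps. Hence $\bm o_m$ is an almost additive function of all the inputs.

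Let $\Psi_m$ be this function with the layers below $m$ set to zero. By \eqref{eq:size}, inputs supported below layer $m$ give $\bm o_m\simeq0$. Writing a general input as the sum of these two parts proves (ii).

\subsubsection*{Property (iii)}
The lower layers are zero and the higher layers are given. We recover $\bm p$ one time index after another. Given $\bm p_1,\dots,\bm p_{t-1}$, all the $\eta_{l,t-1}$ are known.

The symbol $w_{l,m,t}$ enters $v_{l,t}/Q^{m-1}$ with coefficient $1$ if $a_l=0$ or $a_l\ge m$. Otherwise its coefficient is at most $1/Q$, so it contributes $O(1)$. The output of layer $m$ at time $t$ is therefore congruent modulo $Q$ to
\[
\bm\Gamma_{m,t}\bm w_{m,t}+(\text{known vector})+O(1).
\]
Here $\bm w_{m,t}=\bm G\bm p_t-Q\bm b$ for a bounded Gaussian integer vector $\bm b$, and $\|\bm\Gamma_{m,t}\bm w_{m,t}\|=O(Q)$. There are thus boundedly many choices for $\bm b$ and for the multiple of $Q$ lost in the reduction. For each choice, the outputs in $D$ give $(\bm\Gamma_{m,t}\bm G)_D\,\bm p_t$ to within $O(1)$. This matrix has a bounded inverse, so the Gaussian integer vector $\bm p_t$ is pinned.

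\section{From bounded lists to reliable decoding}\label{app:outer}

The scheme of Section~\ref{sec:ach} has a length $n_0$ that does not depend on $P$ or $\epsilon$. Let $\mathcal M_k$ be the set of possible values of the message words of user $k$. If all $n_0$ channel uses are good, receiver $k$ obtains a list of bounded size $b$ containing the true value. Otherwise it outputs an arbitrary list of that size. The transmitter sends zero whenever its input is undefined or would exceed power $P$.

Repeat the scheme $J$ times. By ergodicity of the states and independence of the noises, with probability tending to one at most $2\epsilon n_0J$ repetitions contain a channel use that is not good. The number of sequences in $\mathcal M_k^J$ that match the lists in all but $2\epsilon n_0J$ places is at most
\[
(2b)^J|\mathcal M_k|^{2\epsilon n_0J}.
\]
Draw each user's codewords independently and uniformly from $\mathcal M_k^J$. A codeword that was not sent is independent of the lists. The error probability therefore vanishes at every rate below
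\[
\frac{(1-2\epsilon n_0)\log|\mathcal M_k|-\log(2b)}{n_0}.
\]
Letting $P\to\infty$ and then $\epsilon\to0$ gives the DoF claimed in Section~\ref{sec:ach}.

\end{document}
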